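\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Km{\mathrm{Km}}
\newcommand\id{\mathrm{id}}

\begin{document}
\title{Rigid curves with arbitrary cusps on abelian and $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational curves on $K3$ surfaces are rigid, and hyperelliptic curves on abelian surfaces are rigid up to translation. The parameter count behind Chen's nodality conjecture predicts that such curves have no cusps on a very general surface. We show that this prediction fails for abelian surfaces: every topological type of plane branch occurs on a hyperelliptic curve in every complex abelian surface, and on a rational curve in every projective Kummer surface. We also show that Chen's conjecture does not extend to lattice polarized $K3$ surfaces, even in rank two. A general elliptic $K3$ surface with a section contains infinitely many rational curves that are not nodal, and a general one with a fibre of type $I_2$ contains infinitely many that are not immersed.
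\end{abstract}

\maketitle

\section{Introduction}
A rational curve on a complex $K3$ surface cannot move, and by a theorem of Pirola \cite{Pi} a hyperelliptic curve on an abelian surface $A$ can only move by translation. (Curves are integral, and a curve is called hyperelliptic if its normalization is a double cover of $\PP^1$ of genus at least $2$.) The Kummer construction relates the two situations, since it turns hyperelliptic curves on $A$ into rational curves on the $K3$ surface $\Km(A)$. Rational curves are counted by the Yau--Zaslow formula \cite{Be,BL}, and hyperelliptic curves were counted by Rose \cite{Ro} and by Bryan, Oberdieck, Pandharipande and Yin \cite{BOPY}. Whether such a formula gives the actual number of curves depends on their singularities. In Beauville's count an \emph{immersed} curve, that is, one whose local branches are all smooth, has weight one, whereas a cusp $y^a=x^b$ multiplies the weight by $\frac{1}{a+b}\binom{a+b}{a}$ (cf. \cite{De} for a recent account).

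A singularity worse than a node imposes at least one condition on a rigid curve, so it is expected to disappear when the surface moves. This leads to Chen's conjecture that all rational curves on a very general polarized $K3$ surface are nodal (cf. \cite{Ch1}, \cite[\S 4]{DS}), which is a theorem in the primitive class \cite{Ch2}. The same count applies to families of $K3$ surfaces polarized by a lattice of higher rank. Chen, Gounelas and Liedtke \cite{CGL} constructed nodal rational curves in this setting. As far as we know, it was undecided whether all rational curves are nodal even for the elliptic surfaces of Picard number two used in \cite{BL,Ch2}.

On an abelian surface the count has to be corrected at the $2$-torsion points, where all the Weierstrass points lie after a translation. In genus $2$ nothing else happens: all singularities are ordinary \cite[Prop. 2.2]{LS}, and Knutsen and Lelli-Chiesa \cite{KL} proved that on a general surface the only ones that are not nodes are points of multiplicity $3$, $4$ or $6$ formed by Weierstrass points. Hyperelliptic curves of higher genus are constructed in \cite{KLM,GL,BGS}, and the formulas of \cite{Ro,BOPY} are enumerative under transversality hypotheses expected for a general surface. The question thus arises whether all hyperelliptic curves on a very general abelian surface are nodal away from the $2$-torsion points, or at least immersed. We answer it in the negative, and show that no unibranch singularity can be excluded.

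\begin{thm}\label{main}
Let $A$ be any complex abelian surface, and let $\mathfrak b$ be a singular irreducible germ of plane curve.
\begin{itemize}
\item[(i)] Infinitely many rational curves on $\Km(A)$ have a singularity of the topological type of $\mathfrak b$ at a point outside the sixteen exceptional curves.
\item[(ii)] Infinitely many hyperelliptic curves on $A$, invariant under $-1$, have a singularity of the topological type of $\mathfrak b$ at a point outside $A[2]$.
\end{itemize}
\end{thm}

These curves satisfy arbitrarily many excess conditions, although abelian surfaces have only three moduli. The theorem and its proof have the following consequences.

\begin{cor}\label{transv}
Let $A$ be any complex abelian surface.
\begin{itemize}
\item[(i)] The spaces of genus $0$ stable maps to $\Km(A)$ have isolated points with Zariski tangent spaces of arbitrarily large dimension.
\item[(ii)] There is a hyperelliptic curve on $A$ whose normalization is not embedded by its natural map to $\PP^1\times A$.
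\end{itemize}
\end{cor}

Part (ii) says that hypothesis $(\dagger)$ of \cite{BOPY}, which is formulated there for primitive classes, cannot be extended to all classes, even if multiple covers are discarded. We make no claim about primitive classes.

Projective Kummer surfaces have Picard number at least $17$. Our second result shows that nodality already fails for Picard number two. By an elliptic $K3$ surface we mean one with a section, and \emph{general} refers to a dense Zariski open set.

\begin{thm}\label{elliptic}
\begin{itemize}
\item[(i)] A general elliptic $K3$ surface contains infinitely many rational curves having two distinct smooth branches tangent to each other.
\item[(ii)] A general elliptic $K3$ surface with a fibre of type $I_2$ contains infinitely many rational curves having a singular branch.
\end{itemize}
\end{thm}

The two families have dimensions $18$ and $17$, and their very general members have Picard lattices $U$ and $U\oplus\langle-2\rangle$. All our constructions use genus one fibrations, so they leave Chen's conjecture itself, which concerns Picard number one, open.

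Let us describe the proofs. A dominant rational map between $K3$ surfaces is \'etale wherever it is defined. It can therefore create singularities on a curve in only two ways: by identifying points, or at its indeterminacy points. The first mechanism, for isogenies from a Jacobian, accounts for the singularities in \cite{KL}. We use both. An isogeny from a Jacobian reduces Theorem \ref{main} to the following statement, where a \emph{trope} is the image of a symmetric theta divisor.

\begin{thm}\label{key}
Let $X$ be the Kummer surface of the Jacobian of a smooth curve of genus $2$, and let $p$ be the point where an exceptional curve $E$ meets a trope $T$. Let $\mathfrak b$ be a singular irreducible germ of plane curve and $S\subset X\setminus\{p\}$ a finite set. Then there is a rational curve $R\subset X\setminus S$ whose germ at $p$ has the topological type of $\mathfrak b$ and is not tangent to $E$.
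\end{thm}

The reduction is carried out in Section \ref{first}, where we also prove Theorem \ref{elliptic}. For the latter we dominate the surface by a double cover of $\PP^1\times\PP^1$ and combine the group laws of its two fibrations. The tangency in (i) arises because multiplication by $2$ identifies the fixed points of an involution, as in the known example of a genus $2$ curve with a sextuple point (cf. \cite{DS,KL}).

Section \ref{second} contains the proof of Theorem \ref{key}. The point $p$ is a node of a fibre of type $I_4$, and fibrewise multiplication acts near $p$ as a monomial map. We alternate such maps with automorphisms that are tangent to the identity at $p$ to a prescribed order, and each round adds one Puiseux pair. Multiplication maps were used to produce rational curves by Bogomolov and Tschinkel \cite{BT}, and elliptic fibrations on Kummer surfaces were used to produce hyperelliptic curves by Gazaki and Love \cite{GL}. Automorphisms of Kummer surfaces that fix a rational curve pointwise, or act on it by translations, are studied in \cite{Og,DO}.

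\section{Rational maps and proof of the main theorems}\label{first}
After some preliminaries, we derive Theorem \ref{main} and Corollary \ref{transv} from Theorem \ref{key}, and then prove Theorem \ref{elliptic}. All surfaces are complex and projective. We write $O(k)$ for terms of order at least $k$ in the local coordinates in use.

\subsection{Rational maps and Tate coordinates}
Let $\rho:X\dashrightarrow Y$ be a dominant rational map of $K3$ surfaces, and let $I(\rho)$ be its finite indeterminacy set. The pullback of a nonzero $2$-form on $Y$ extends to a nonzero $2$-form on $X$, which vanishes nowhere. Hence $\rho$ is \'etale on $X\setminus I(\rho)$. For every finite set $Z\subset Y$, the set
$$
\rho^{-1}[Z]:=I(\rho)\cup\{x\notin I(\rho)\,:\,\rho(x)\in Z\}
$$
is thus finite. If $R\subset X$ is a rational curve with normalization $\nu:\PP^1\to R$, then $\rho\circ\nu$ extends to a nonconstant morphism $\psi:\PP^1\to Y$. Its image is a rational curve, which we denote by $\rho(R)$.

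\begin{lem}\label{image}
Assume that $R$ is unibranch at $p=\nu(0)$, and set $q:=\psi(0)$. Let $Z\subset Y\setminus\{q\}$ be a finite set such that $R\cap\rho^{-1}[Z\cup\{q\}]\subset\{p\}$. Then $\rho(R)$ is disjoint from $Z$, and its germ at $q$ is the image under $\psi$ of the germ $(\PP^1,0)$.
\end{lem}
\begin{proof}
The assumptions give $\psi^{-1}(Z\cup\{q\})=\{0\}$, and $\psi$ is proper.
\end{proof}

We will use Kodaira's model for a fibre of type $I_r$ with $r\geq2$ (cf. \cite{Ko}, \cite[V.9--10]{BHPV}). Take a relatively minimal elliptic fibration with a section over a small disc, having such a central fibre. There is a coordinate $\tau$ on the disc for which the smooth fibres are the groups $\CC^*/\tau^{r\ZZ}$. If $v$ denotes the coordinate on $\CC^*$, then:
\begin{itemize}
\item[(*)] the functions $(\tau,v/\tau^i)$ are local coordinates along the $i$-th component of the central fibre, away from the nodes, where $i=0$ corresponds to the identity component;
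\item[(**)] the functions $(x,y):=(v,\tau/v)$ are local coordinates centred at one of the two nodes on the identity component, and this component is $\{y=0\}$.
\end{itemize}
Replacing $v$ by $1/v$ exchanges the two nodes in (**). We call $(x,y)$ \emph{Tate coordinates}.

\subsection{Jacobian Kummer surfaces}\label{kummer}
Let $J$ be the Jacobian of a smooth curve of genus $2$, and let $X:=\Km(J)$. The exceptional curves and the tropes form two sets of sixteen disjoint smooth rational curves. Each of these curves meets exactly six curves of the other set, which we call its \emph{neighbours}, transversally and at one point each. Two distinct curves of the same set have exactly two common neighbours. This is the classical $16_6$ configuration (cf. \cite[\S 10.2]{BiL}, and \cite{Ku} for the resulting fibrations). Recall also that a primitive nef divisor of square zero on a $K3$ surface defines a genus one fibration \cite[Prop. 2.3.10]{Hu}.

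Fix a nonzero $2$-form $\omega$ on $X$. The Hamiltonian field $\xi_H$ of a holomorphic function $H$ on an open subset of $X$ is defined by $\omega(\xi_H,\cdot)=dH$.

\begin{lem}\label{flow}
Let $D$ be one of the $32$ curves, let $L_1,\dots,L_4$ be four of its neighbours, and set $F:=2D+L_1+\dots+L_4$. There is an automorphism $g$ of $X$ which, near $F$, is the time one flow of $\xi_H$ for a holomorphic function $H$ with divisor $F$. It fixes $D$ pointwise and acts on each $L_i\setminus D\simeq\CC$ as a nontrivial translation.
\end{lem}
\begin{proof}
Let $L_5,L_6$ be the other neighbours of $D$. For $j=5,6$, let $D_j\neq D$ be the second common neighbour of $L_1$ and $L_j$. The only common neighbours of $D$ and $D_j$ are $L_1$ and $L_j$, so $D_5\neq D_6$ and $D_j\cdot F=1$. Hence $F$ is the fibre over $0$, of type $I_0^*$, of an elliptic fibration $f:X\to\PP^1$. The curves $D_5,D_6$ are the images of disjoint sections $s_5,s_6$, both meeting $L_1$. Let $g$ be the fibrewise translation taking $s_5$ to $s_6$. It is an automorphism because $X$ is a minimal $K3$ surface.

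Over a small disc around $0$, the field $\xi_f$ is tangent to the compact fibres, hence complete, and it vanishes exactly on $D$. On $L_i\simeq\PP^1$ it has a single zero, so it is a nonzero constant field on $L_i\setminus D\simeq\CC$. There is therefore $c_0\neq0$ with $\exp(c_0\xi_f)(s_5(0))=s_6(0)$. By the implicit function theorem, there is a holomorphic function $c(t)$ with $c(0)=c_0$ and
$$
\exp(c(t)\xi_f)(s_5(t))=s_6(t)
$$
for small $t$. The flow of $\xi_f$ acts on the smooth fibres by translations. Thus $g=\exp(c(f)\xi_f)$ on the smooth fibres near $F$, and on $F$ by continuity. The function $H:=\int_0^f c(t)\,dt$ has the required properties.
\end{proof}

\subsection{Reduction of Theorem \ref{main} and Corollary \ref{transv} to Theorem \ref{key}}\label{reduction}
The surface $A$ is isogenous to a principally polarized one. The $\mathrm{Sp}_4(\QQ)$-orbit of the period of the latter is dense in the Siegel space, so it meets the open set of Jacobians of smooth curves. We thus get an isogeny $\lambda:J\to A$ with $J$ as in \S\ref{kummer}, and an induced dominant map
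$$
\rho:X=\Km(J)\dashrightarrow\Km(A).
$$
Since $\lambda^{-1}(A[2])$ is finite, $\rho$ is defined at all but finitely many points of $T$ and sends all but finitely many of them outside the exceptional curves. Apply Lemma \ref{flow} with $D$ a neighbour of $T$ different from $E$, and with $L_1=T$. The resulting automorphism $g$ moves $p$ to infinitely many points of $T$. For $j\gg0$, the map $\rho_j:=\rho\circ g^j$ is therefore defined at $p$, and $q_j:=\rho_j(p)$ lies on no exceptional curve.

Let $R$ be given by Theorem \ref{key} for $S=\rho_j^{-1}[\{q_j\}]\setminus\{p\}$. As $\rho_j$ is \'etale at $p$, Lemma \ref{image} shows that the germ of $\rho_j(R)$ at $q_j$ is isomorphic to that of $R$ at $p$. The points $q_j$ form an infinite set and a curve has finitely many singular points, so we obtain infinitely many curves. This proves Theorem \ref{main}(i).

The complement of the exceptional curves in $\Km(A)$ has the \'etale double cover $A\setminus A[2]$. Let $\Gamma\subset A$ be the closure of the preimage of $\rho_j(R)$. It is irreducible because $A$ contains no rational curve, so its normalization is a double cover of $\PP^1$. It has the required singularity at both points over $q_j$. Its geometric genus is at least $2$, since curves of geometric genus $1$ on $A$ are smooth. This proves Theorem \ref{main}(ii).

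We turn to Corollary \ref{transv}. Let $f:\PP^1\to\Km(A)$ be the normalization of a rational curve with a branch of multiplicity $m$. It is an isolated point of the space of stable maps, because $\Km(A)$ is not uniruled. The tangent space there is $H^0(N_f)$, where $N_f:=\mathrm{coker}(df)$. This sheaf has torsion of length at least $m-1$, whence (i).

For (ii), note that $\lambda$ is a local isomorphism at the $2$-torsion points of $J$. So $\rho$ is defined along $E$ and maps it onto an exceptional curve $E'$. Arguing as above with $j=0$ and with $\mathfrak b$ an ordinary cusp, we find a rational curve on $\Km(A)$ with a branch meeting $E'$ with multiplicity $2$. Let $C$ be the normalization of its preimage in $A$. The double cover $C\to\PP^1$ is unramified over the centre of this branch, and both points over it are mapped to the same point of $A[2]$. Hence $C\to\PP^1\times A$ is not injective. In particular the image of $C$ in $A$ is singular, and $C$ has genus at least $2$. \qed

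\begin{rem}
The same argument produces rational curves with any given unibranch singularity on every $K3$ surface dominated by a Kummer surface. By \cite{Mo,Ma}, this includes all $K3$ surfaces of Picard number $19$ or $20$.
\end{rem}

\subsection{Double quadrics and their Jacobians}
Consider the double cover $Y$ of $\PP^1\times\PP^1$ given by
$$
w^2=P(s,t):=P_0(s)+t\,G(s,t),
$$
where $G$ is a general polynomial of bidegree $(4,3)$ and $P_0$ is one of the quartics
$$
\textrm{(I)}\quad P_0=s^2(s^2-1),\qquad\qquad\textrm{(II)}\quad P_0=s^2.
$$
In case (II) the quartic has double roots at $0$ and $\infty$. The branch curve is smooth by Bertini's theorem, so $Y$ is a $K3$ surface with two genus one fibrations $s$ and $t$. Let $\sigma$ be the covering involution. In the rest of this section $X$ denotes the Jacobian fibration of $t$. It is an elliptic $K3$ surface with the same fibres as $t$ (cf. \cite[\S 11.4]{Hu}). We have a rational map of degree $4$
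$$
\delta:Y\dashrightarrow X,\qquad\delta(q):=[q-\sigma(q)].
$$
Two points of a smooth fibre of $t$ have the same image if and only if their difference is $2$-torsion. Case (I) of the next lemma is known (cf. \cite{vG}).

\begin{lem}\label{dense}
Let $G$ vary in any dense Zariski open set. In case (I), the surfaces $X$ include the general elliptic $K3$ surface. In case (II), they include the general one with a fibre of type $I_2$.
\end{lem}
\begin{proof}
Elliptic $K3$ surfaces have an irreducible moduli space of dimension $18$ \cite{Mi}. Those with a fibre of type $I_2$ have Weierstrass equations
\begin{equation}\label{weier}
y^2=x^3+a_4(t)x^2+t\,a_7(t)x+t^2a_{10}(t),\qquad\deg a_i\leq i,
\end{equation}
and form an irreducible locus of dimension at most $17$. The Weierstrass coefficients of $X$ are the classical invariants of the quartic $P(\cdot,t)$. Hence $G\mapsto X$ is a morphism on an open subset of a space of dimension $20$. It suffices to show that its fibres have dimension at most $2$ in case (I), and at most $3$ in case (II).

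Fix $X$. Since $\delta^*$ maps $H^{2,0}(X)$ onto $H^{2,0}(Y)$, the period of $Y$ is the image of that of $X$ under an endomorphism of the $K3$ lattice. By the Torelli theorem, there are countably many possibilities for $Y$. Each of them has countably many pairs of genus one fibrations, so there are countably many possible branch curves up to automorphisms of $\PP^1\times\PP^1$. A smooth branch curve is tangent to finitely many lines of the two rulings. Finally, the group of automorphisms preserving the line $t=0$ and the roots of $P_0$ on it has dimension $2$ in case (I) and $3$ in case (II). The bound follows.
\end{proof}

\subsection{Theorem \ref{elliptic} for Picard number two}
We are in case (I), and we may assume that the numbers $B_\pm:=G(\pm1,0)$ are nonzero and distinct. The fibre $F:=\{t=0\}\subset Y$ is an irreducible rational curve. Let $q_\pm\in F$ be the point with $s=\pm1$ and $w=0$. There we have $\partial_sP=\pm2$ and $\partial_tP=B_\pm$, so both $(s,w)$ and $(t,w)$ are local coordinates.

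For odd $n\geq3$, let $m_n:Y\dashrightarrow Y$ be given on the smooth fibres of $s$ by
$$
q\mapsto q+\tfrac{n-1}{2}\,[q-\sigma(q)].
$$
Near $q_\pm$, let $z$ be the integral of $dt/w=2\,dw/\partial_tP$ along the fibres of $s$, starting from $w=0$. It is odd in $w$, and $z/w$ is a unit. The map $m_n$ fixes $s$ and multiplies $z$ by $n$. Thus
$$
m_n(s,w)=(s,\,nw+O(w^3)).
$$
Similarly, let $\zeta_\pm$ be the integral of $ds/w=2\,dw/\partial_sP$ along the fibres of $t$ near $q_\pm$, starting from $w=0$. Then $\zeta_\pm/w$ takes the value $\pm1$ at $q_\pm$.

Let $o\in X$ be the point of the zero section over $t=0$. Integration of $ds/w$ defines a function $\zeta$ near $o$, vanishing on the zero section. The pair $(t,\zeta)$ is a system of coordinates: indeed, the local section $w=0$ through $q_+$ identifies $Y$ with $X$ over a disc, and $\zeta_+$ with $\zeta$. Integrating from $\sigma(q)$ to $q$, we see that $\delta$ sends both points $q_\pm$ to $o$ and is given near them by $(t,\zeta)=(t,2\zeta_\pm)$.

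Parametrize $F$ near $q_\pm$ by $u:=w$, so that $P_0(s)=u^2$. After applying $m_n$, the value of $s$ is unchanged and $w=nu+O(u^3)$. The equation of $Y$ then gives $t=(n^2-1)u^2/B_\pm+O(u^4)$. After applying $\delta$, we have $\zeta=\pm2nu+O(u^3)$. Therefore the rational curve $\delta(m_n(F))$ has two branches at $o$ with equations
$$
t=\frac{n^2-1}{4n^2B_\pm}\,\zeta^2+O(\zeta^4).
$$
They are smooth, tangent to each other, and distinct. As $n$ varies we get infinitely many branches at $o$, hence infinitely many curves. By Lemma \ref{dense}, this proves Theorem \ref{elliptic}(i). \qed

\subsection{Theorem \ref{elliptic} for Picard number three}
We are now in case (II). The fibre $t=0$ of $Y$ has type $I_2$. Its components $\Sigma_\pm:=\{t=0,\ w=\pm s\}$ are sections of the fibration $s$, and they meet at the point $p$ with $s=t=w=0$. Since $G(0,0)\neq0$, the functions $(s,w)$ are coordinates at $p$. We compare the two group laws there up to order two.

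We begin with the fibration $t$. Choose a local section meeting $\Sigma_+$, and Tate coordinates $(x,y)$ at $p$. On the smooth fibres $\sigma$ is an inversion followed by a translation, and it takes the section $v=1$ to a section meeting $\Sigma_-$. By (*), we have $\sigma(v)=\tau\epsilon(\tau)/v$ for a unit $\epsilon$. We replace $v$ by $v/\sqrt\epsilon$, which amounts to changing the local section. Then $\sigma(x,y)=(y,x)$, and the class $[q-\sigma(q)]$ is $v^2/\tau=x/y$. In the coordinates $(\tau,v)$ along the identity component of the fibre of $X$, we get
\begin{equation}\label{delta}
\delta(x,y)=(xy,\,x/y).
\end{equation}
The map $m:Y\dashrightarrow Y$ given on the fibres of $t$ by $q\mapsto q+[q-\sigma(q)]$ reads
\begin{equation}\label{three}
m(x,y)=(x^2/y,\,y^2/x).
\end{equation}
Set $a:=(x+y)/2$ and $b:=(x-y)/2$. Then $\sigma(a,b)=(a,-b)$ and $\Sigma_\pm=\{b=\pm a\}$.

We pass to the fibration $s$. It restricts to a coordinate on the fixed curve $\{b=0\}=\{w=0\}$, so we can choose a local coordinate $\tilde s$ on its base with $\tilde s=a$ on this curve. Integrate $dt/w$ along the fibres of $s$, starting from the fixed curve. Multiply the result by a unit depending only on $s$, so as to obtain a function $z$ equal to $\tilde s$ on $\Sigma_+$. The function $\tilde s$ is even under $\sigma$, the function $z$ is odd, and they agree when $b=a$. Hence, for some $\beta\in\CC$,
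\begin{equation}\label{change}
\tilde s=a+\beta b^2+O(3),\qquad z=b+\beta ab+O(3).
\end{equation}
Let $\ell\neq0$ and $j$ be integers with $\ell+j$ odd. Let $\alpha_{\ell,j}:Y\dashrightarrow Y$ send a point $q$ of a smooth fibre of $s$ to the point linearly equivalent, on that fibre, to
$$
\ell q+\tfrac{1-\ell+j}{2}\,\Sigma_++\tfrac{1-\ell-j}{2}\,\Sigma_-.
$$
As $z=\pm\tilde s$ on $\Sigma_\pm$, this map is $(\tilde s,z)\mapsto(\tilde s,\ell z+j\tilde s)$ near $p$.

We say that a smooth branch at $p$ has \emph{type} $(n,\kappa)$ if its equation is $b=na+\kappa a^2+O(a^3)$. By \eqref{change}, this is equivalent to
$$
z=n\tilde s+\big(\kappa+\beta(n-n^3)\big)\tilde s^2+O(\tilde s^3).
$$
So $\alpha_{\ell,j}$ turns it into a smooth branch of type $(n',\kappa')$, where
\begin{equation}\label{ruleA}
n'=\ell n+j,\qquad\kappa'+\beta(n'-n'^3)=\ell\big(\kappa+\beta(n-n^3)\big).
\end{equation}
In terms of $a$ and $r:=b/a$, formula \eqref{three} becomes
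$$
a'=a\,\frac{1+3r^2}{1-r^2},\qquad r'=\frac{3r+r^3}{1+3r^2},\qquad\textrm{with}\quad\frac{dr'}{dr}=\frac{3(1-r^2)^2}{(1+3r^2)^2}.
$$
On our branch $r=n+\kappa a+O(a^2)$. If $n$ is real and $n\neq\pm1$, then $m$ turns it into a smooth branch at $p$ of type
\begin{equation}\label{ruleB}
n'=\frac{3n+n^3}{1+3n^2},\qquad\kappa'=3\kappa\left(\frac{1-n^2}{1+3n^2}\right)^3.
\end{equation}

Fix an integer $N>1$ with $N\equiv1\pmod{864}$, and set
$$
c:=\frac{N^3-N}{864},\qquad\ell:=343c,\qquad j:=N-441c.
$$
Then $\ell+j=N-98c$ is odd. The curve $\Sigma_+$ has type $(1,0)$, and \eqref{ruleA} and \eqref{ruleB} give
$$
(1,0)\ \xrightarrow{\ \alpha_{3,0}\ }\ (3,24\beta)\ \xrightarrow{\ m\ }\ \Big(\frac97,-\frac{576}{343}\beta\Big)\ \xrightarrow{\ \alpha_{\ell,j}\ }\ (N,0).
$$
For the last arrow, note that $\kappa+\beta(n-n^3)=-864\beta/343$ for the third pair, and that $\ell$ times this number is $\beta(N-N^3)$. The rational curve $R:=\alpha_{\ell,j}(m(\alpha_{3,0}(\Sigma_+)))$ thus has a branch $b=Na+O(a^3)$. By \eqref{delta}, the restriction of $\delta$ to this branch is
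\begin{equation}\label{cusp}
\tau=(1-N^2)a^2+O(a^4),\qquad v=\frac{1+N}{1-N}+O(a^2).
\end{equation}
Its differential vanishes at $a=0$.

It remains to check that $R\to\delta(R)$ is birational when $X$ is general. The points of order $2$ on the fibres of $X$ form a curve $W$, given by $y=0$ in \eqref{weier}. It is birational to a general member of the system of trisections of the Hirzebruch surface $\mathbb F_4$ that are disjoint from the negative section and singular at a given point. By Bertini's theorem this member has one node and no other singularity. It is irreducible, since two components would have intersection number at least $4$. Its arithmetic genus is $10$, so $W$ has geometric genus $9$.

By \eqref{cusp}, the curve $R$ is not contained in a fibre of $t$. The map $\PP^1\to\PP^1$ between the normalizations of $R$ and $\delta(R)$ has degree $d\leq4$. If $d\geq2$, its fibre product with itself has a component $Z\subset\PP^1\times\PP^1$ other than the diagonal. This component has bidegree at most $(3,3)$, hence geometric genus at most $4$. Taking the difference of the two points in the fibres of $t$ defines a dominant map $Z\dashrightarrow W$, which is impossible. So $d=1$.

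We conclude that \eqref{cusp} is the normalization of a singular branch of $\delta(R)$. Its centre varies with $N$, so we obtain infinitely many curves. By Lemma \ref{dense}, this proves Theorem \ref{elliptic}(ii). \qed

\section{Proof of Theorem \ref{key}}\label{second}
We return to the Kummer surface $X$ of \S\ref{kummer} and to the point $p=E\cap T$. We first construct two sequences of self-maps of $X$ and describe them near $p$.

Let $T'\neq T$ be a neighbour of $E$, and let $E'\neq E$ be the second common neighbour of $T$ and $T'$. Any third neighbour of $T$ has intersection number $1$ with $E+T+E'+T'$. This divisor is thus a fibre of type $I_4$ of an elliptic fibration with a zero section meeting $T$. We fix Tate coordinates $(x,y)$ at $p$, so that
$$
E=\{x=0\},\qquad T=\{y=0\}.
$$
For $a\geq2$, let $\mu_a:X\dashrightarrow X$ be the fibrewise multiplication by $a$. It fixes $\tau=xy$ and sends $v=x$ to $v^a$. Therefore
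\begin{equation}\label{mu}
\mu_a(x,y)=(x^a,\,x^{1-a}y)
\end{equation}
whenever $xy\neq0$ and both $(x,y)$ and the right hand side are close to the origin.

In these coordinates $\xi_H$ is a unit times $\partial_yH\,\partial_x-\partial_xH\,\partial_y$. We apply Lemma \ref{flow} twice with $D=E$. If $T$ is not among the $L_i$, then $H$ is a unit times $x^2$ near $p$, and we get an automorphism
\begin{equation}\label{phi1}
\phi_1(x,y)=(x,\,y+c_1x)+O(2),\qquad c_1\neq0.
\end{equation}
If $T$ is among the $L_i$, then $H$ is a unit times $x^2y$, and we get an automorphism
\begin{equation}\label{h}
h(x,y)=(x+\gamma x^2,\,y-2\gamma xy)+O(3),\qquad\gamma\neq0.
\end{equation}
Moreover, $h$ preserves $T$ and has no periodic point on $T\setminus\{p\}$.

\begin{lem}\label{shear}
For every $k\geq1$ there is an automorphism $\phi_k$ of $X$ fixing $p$ such that
$$
\phi_k(x,y)=(x,\,y+c_kx^k)+O(k+1),\qquad c_k\neq0.
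$$
\end{lem}
\begin{proof}
The case $k=1$ is \eqref{phi1}. Given $\phi_k$, write $\phi_k=\id+P$ and $h=\id+Q$ near $p$. By \eqref{h},
\begin{align*}
P\circ h-P&=(0,\,k\gamma c_kx^{k+1})+O(k+2),\\
Q\circ\phi_k-Q&=(0,\,-2\gamma c_kx^{k+1})+O(k+2).
\end{align*}
Subtracting, we obtain
$$
\phi_k\circ h-h\circ\phi_k=(0,\,(k+2)\gamma c_kx^{k+1})+O(k+2).
$$
The first component of $(h\circ\phi_k)^{-1}$ is $x+O(2)$. Hence the commutator $\phi_{k+1}:=\phi_k\circ h\circ(h\circ\phi_k)^{-1}$ has the required form, with $c_{k+1}=(k+2)\gamma c_k$.
\end{proof}

The next two lemmas will prevent unwanted branches from passing through $p$.

\begin{lem}\label{move}
Let $g$ be an automorphism of $X$, and let $R$ be a curve with $g^j(R)\neq R$ for all $j\geq1$. Let $S$ be a finite set such that no $g$-periodic point of $S$ lies on $R$. Then $g^j(R)\cap S=\emptyset$ for some $j\geq1$.
\end{lem}
\begin{proof}
Replacing $g$ by a power, we may assume that the periodic points of $S$ are fixed. They then lie on no curve $g^j(R)$, and we remove them from $S$. Suppose that for every $j\geq1$ there is $s_j\in S$ with $g^{-j}(s_j)\in R$. Among any $|S|+1$ consecutive indices, two give the same point of $S$. So there are $s\in S$ and $1\leq d\leq|S|$ such that $s_j=s_{j+d}=s$ for infinitely many $j$. The corresponding points $g^{-j}(s)$ are distinct and belong to the finite set $R\cap g^d(R)$, a contradiction.
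\end{proof}

\begin{lem}\label{start}
Let $N\geq2$, and let $S\subset X\setminus\{p\}$ be finite. There is a smooth rational curve in $X\setminus S$ passing through $p$ with local equation $y=cx^N+O(x^{N+1})$, where $c\neq0$.
\end{lem}
\begin{proof}
For $j\geq1$, the curve $\phi_N^j(T)$ has equation $y=jc_Nx^N+O(x^{N+1})$, so it differs from $T$. By Lemma \ref{move}, one of these curves is disjoint from $S\setminus T$. Call it $R_0$, and write its equation as $y=cx^N+c'x^{N+1}+O(x^{N+2})$.

Since $h$ preserves $T$, formula \eqref{h} gives
$$
h^i(x,y)=\big(x+i\gamma x^2+O(3),\ y\,(1-2i\gamma x+O(2))\big).
$$
The curve $h^i(R_0)$ thus has equation
$$
y=cx^N+\big(c'-(N+2)i\gamma c\big)x^{N+1}+O(x^{N+2}),
$$
and it differs from $R_0$ for all $i\geq1$. The $h$-periodic points of $S$ belong to $S\setminus T$, so they do not lie on $R_0$. By Lemma \ref{move} again, some $h^i(R_0)$ is disjoint from $S$.
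\end{proof}

We recall the topological classification of plane branches (cf. \cite[Ch. 3 and 5]{Wa}). A branch not tangent to $\{x=0\}$ has a Puiseux expansion $y=\sum_{e\geq1}u_ex^e$ with rational exponents. Its \emph{order} is the least $e$ with $u_e\neq0$. Its \emph{characteristic exponents} are defined recursively: $e_i$ is the least $e$ with $u_e\neq0$ that does not belong to the group
$$
\Lambda_{i-1}:=\ZZ+\ZZ e_1+\dots+\ZZ e_{i-1}.
$$
This yields a finite sequence of rational numbers $1<e_1<\dots<e_n$ with $e_i\notin\Lambda_{i-1}$, which is empty if and only if the branch is smooth. We call any sequence with these properties \emph{admissible}. The characteristic exponents do not depend on the coordinates, as long as the branch is not tangent to $\{x=0\}$, and they are a complete invariant of its topological type. Theorem \ref{key} therefore follows from the next proposition.

\begin{prop}\label{induction}
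Let $(e_1,\dots,e_n)$ be an admissible sequence with $n\geq1$, and let $S\subset X\setminus\{p\}$ be finite. There is a rational curve $R\subset X\setminus S$, passing through $p$ and unibranch there, whose Puiseux expansion has order $e_1$ and characteristic exponents $e_1,\dots,e_n$.
\end{prop}
\begin{proof}
We argue by induction on $n$, for all sets $S$ at once. Write $e_1=b/a$ in lowest terms, so that $b>a\geq2$. For $e\in\QQ$ set
$$
e':=a(e+1)-1,
$$
and let $k:=e_1'=a+b-1$. Since $\Lambda_1=\frac1a\ZZ$, for $1\leq i\leq n$ the group $a\Lambda_i$ equals $\ZZ+\ZZ e_2'+\dots+\ZZ e_i'$. Hence
\begin{equation}\label{groups}
e\in\Lambda_i\iff e'\in\ZZ+\ZZ e_2'+\dots+\ZZ e_i'.
\end{equation}
In particular, the sequence $(e_2',\dots,e_n')$ is admissible, and its terms are larger than $k$.

Consider the dominant rational map $\Phi:=\mu_a\circ\phi_k$ and the finite set
$$
S':=\Phi^{-1}[S\cup\{p\}]\setminus\{p\}.
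$$
There is a rational curve $R'\subset X\setminus S'$, unibranch at $p$, whose expansion has order larger than $k$ and characteristic exponents $e_2',\dots,e_n'$. For $n\geq2$ this is the induction hypothesis, and for $n=1$ it is Lemma \ref{start} with $N=k+1$.

Let $m$ be the multiplicity of $R'$ at $p$. On its normalization, $x$ vanishes to order $m$ and $y$ to order larger than $km$. By Lemma \ref{shear}, the two components of $\phi_k$ vanish there to orders exactly $m$ and $km$. So the branch of $\phi_k(R')$ at $p$ has an expansion
$$
y=\sum_{e\geq e_1}u_e\,x^{e'},\qquad u_{e_1}\neq0.
$$
Its characteristic exponents are still $e_2',\dots,e_n'$, because $\phi_k$ is an automorphism. As $k>a-1$, the function $x^{1-a}y$ tends to $0$ along this branch. By \eqref{mu}, its image under $\mu_a$ is again a branch centred at $p$. Since $(e'+1-a)/a=e$, the image has expansion
$$
y=\sum_{e\geq e_1}u_e\,x^{e}.
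$$
Its order $e_1$ is not an integer, so it is the first characteristic exponent. By \eqref{groups}, the remaining ones are exactly $e_2,\dots,e_n$.

Finally, set $R:=\Phi(R')$. By Lemma \ref{image} and the choice of $S'$, this rational curve is disjoint from $S$, and the branch just described is its whole germ at $p$.
\end{proof}

\begin{ex}
The curve $\phi_4(T)$ has equation $y=c_4x^4+\cdots$, so $\mu_2(\phi_4(T))$ has a branch $(x^2,c_4x^3+\cdots)$, which is an ordinary cusp. For the exponents $(3/2,7/4)$ the proof gives $e_2'=9/2$. Accordingly, the image of $T$ under $\mu_2\circ\phi_4\circ\mu_2\circ\phi_{10}$ has a branch with the topological type of $(u^4,u^6+u^7)$.
\end{ex}

\begin{rem}
The proof of Theorem \ref{key} needs only ten curves. Let $T_1=T,T_2,\dots,T_6$ be the neighbours of $E$, and let $E_{ij}\neq E$ be the second common neighbour of $T_i$ and $T_j$. The three fibres and their sections can be chosen among
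$$
E,\quad T_1,\dots,T_5,\quad E_{12},\quad E_{16},\quad E_{25},\quad E_{26}.
$$
These curves survive in every small deformation of $X$ that keeps their classes algebraic. Hence all unibranch singularities occur on rational curves on each member of a family of $K3$ surfaces with at least ten moduli. We do not know whether the number of branches through a point of a rational curve is bounded on a very general Kummer surface.
\end{rem}

\end{document}
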